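\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\F{\mathcal F}\def\eps{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf P\'olya's collision theorem for inhomogeneous random walks with zero drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly elliptic Markov chain on $\Z^d$ with zero drift may be recurrent or transient in every dimension $d\ge2$. We show that its collisions depend only on the dimension: under a finite variance condition, $k$ independent such chains meet infinitely often if and only if $(k-1)d\le2$. No reversibility, stationarity or regularity of the medium is assumed. The ``if'' part holds for independent martingales without the Markov property. For identically distributed martingales it holds, with positive probability, even if only a positive proportion of the steps is nondegenerate. We also extend the Erd\H os--Taylor intersection theorem to martingales. The proofs use Gaussian bounds in $\ell^q$.
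\end{abstract}
\noindent{\bf 2020 MR subject classification:} 60G50, 60G42, 60J10

\section{Introduction}

Delmotte \cite{De} proved that a reversible random walk has two-sided Gaussian bounds exactly when volume doubling and the Poincar\'e inequality hold. Chen \cite{Ch} obtained such bounds, in an intrinsic metric, for variable speed walks on $\Z^d$ with conductances $|e|^{-\alpha}$, $\alpha>-1$. He deduced that recurrence of these walks depends on $\alpha$, whereas two copies collide infinitely often if and only if $d\le2$. In this paper we prove that the same rule for collisions governs walks with zero drift in an arbitrary medium.

Fix a random variable $\zeta\ge0$ with $\E\zeta^2<\infty$ and a number $\lambda\in(0,1)$. A \emph{walk} is a process $X=(X_t)_{t=0,1,\dots}$ in $\Z^d$ with a deterministic starting point. Let $(\F_t)$ be its natural filtration, $\xi_t=X_t-X_{t-1}$ and $a_t=\E[\xi_t\xi_t^{T}\mid\F_{t-1}]$. Write $\lambda_t$ for the smallest eigenvalue of $a_t$. We use the following conditions, each required almost surely for all $t\ge1$.
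\begin{itemize}
\item[(A1)] $\E[\xi_t\mid\F_{t-1}]=0$, and $\P(|\xi_t|>r\mid\F_{t-1})\le\P(\zeta>r)$ for all $r$.
\item[(A2)] $\lambda_t\ge\lambda$.
\item[(A3)] $\P(\xi_t=e\mid\F_{t-1})\ge\lambda$ for each $e\in\Z^d$ with $|e|\le1$.
\end{itemize}
Condition (A3) implies (A2), and serves only to exclude obstructions such as parity. By a \emph{zero-drift chain} we mean a time-homogeneous Markov chain on $\Z^d$ satisfying (A1) and (A2) from every starting point. Its transition probabilities are denoted by $p_n(x,y)$.

Pointwise bounds of order $n^{-d/2}$ fail for these walks, see \cite{AZ,GPZ,MP}. The following substitute is enough for our purpose.

\begin{thm}\label{T:G}
Let $X$ satisfy (A1), and let $q_0\ge4$ and $\eps\in(0,1)$.

(1) There is a random set $G\subset\{1,2,\dots\}$, with $\{t\in G\}\in\F_t$, such that
\begin{equation}\label{e:mass}
\E\sum_{1\le t\le n,\ t\notin G}\lambda_t\le\eps n\quad\text{for all }n,
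\end{equation}
and, for all integers $s\ge0$, $H\ge1$ and all $q\in[1,q_0]$,
\begin{equation}\label{e:up}
\sum_{H\le t-s<2H}\ \sum_{y}\P(X_t=y,\ t\in G\mid\F_s)^q\le CH^{1-(q-1)d/2}.
\end{equation}
Here $C$ depends only on $d,\zeta,q_0,\eps$.

(2) For each $\theta>0$ there are $\eps_0,c,\rho,n_0>0$, depending only on $d,\zeta,\lambda,\theta$, with the following property. If (A2) holds, $\eps\le\eps_0$ and $n\ge n_0$, then
\begin{equation}\label{e:low}
\P(|X_t-y|\le\rho,\ t\in G)\ge cn^{-d/2}
\end{equation}
for all but at most $\theta n^{1+d/2}$ of the pairs $(t,y)\in\Z\times\Z^d$ with $n<t\le2n$ and $|y-X_0|\le\sqrt n/2$.

(3) For a zero-drift chain, uniformly in $x$ and $n\ge1$,
$$\|p_n(x,\cdot)\|_{d/(d-1)}\asymp n^{-1/2}.$$
If $d\ge2$, then also $p_n(x,y)\le Cn^{-1/2-\sigma}$ for some $\sigma=\sigma(d,\zeta,\lambda)>0$.
\end{thm}

\begin{remark}
(1) The right side of (\ref{e:up}) has the order given by simple random walk. It matters that one set $G$ works for all $s$ and $H$. No ellipticity is needed in this part.

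(2) For chains with bounded symmetric steps, Mustapha \cite{Mu} proved Gaussian bounds relative to an invariant measure, which can be very irregular. Part (3) uses counting measure. For $d=2$ it says that $\sum_yp_n(x,y)^2\asymp1/n$ in every medium.
\end{remark}

We turn to collisions. P\'olya's theorem \cite{Po}, extended to finite variance by Chung and Fuchs \cite{CF}, settles the homogeneous case, because the difference of two walks is again a random walk. Without homogeneity, recurrence no longer decides the question. Two walks on the recurrent comb meet finitely often \cite{KP} (see also \cite{BPS}), while the transient walks of \cite{Ch,PRU} meet infinitely often. General positive results have used reversibility \cite{BPS,HP} or stationarity \cite{Co,HH,Sc}. Zero-drift chains have neither property. They can be transient in the plane and recurrent in any dimension \cite{GMMW,PPS}. Our main result is the following.

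\begin{thm}\label{T:C}
Let $k\ge2$, and let $X^1,\dots,X^k$ be independent walks satisfying (A1). Put $N=\#\{t\ge1:X^1_t=\dots=X^k_t\}$.

(1) Let $(k-1)d\le2$. If the walks satisfy (A3), then $N=\infty$ almost surely. If they satisfy only (A2), then $\liminf_t\max_{i,j}|X^i_t-X^j_t|\le C$ almost surely.

(2) Let $(k-1)d\le2$. If the walks have the same law and $\liminf_n n^{-1}\sum_{t\le n}\E\lambda_t>0$, then $\P(N=\infty)>0$.

(3) Let $(k-1)d>2$. If the walks are zero-drift chains, then $\E N\le C$.

(4) For all $d$ and $k$, and small enough $\lambda$, there is a walk with bounded steps satisfying (A1) and (A3), $k$ independent copies of which have $N=\infty$ almost surely.
\end{thm}

\begin{remark}
(1) Thus zero-drift chains satisfying (A3), possibly in different media, collide infinitely often if and only if $(k-1)d\le2$. By part (4), the ``only if'' half does not extend to all martingales.

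(2) Simple random walk on the comb satisfies (A1), and its $\lambda_t$ vanishes off the spine. So the density condition in part (2) cannot be dropped. Moments of order less than two would not suffice, even for i.i.d.\ steps.

(3) Continuous time chains with zero drift, bounded jumps, bounded rates, and nearest neighbor rates bounded below are covered by sampling at integer times. Indeed, a collision lasts until the next integer time with probability bounded below. The walks of \cite{Ch} with $\alpha\ne0$ have a drift and are not covered.
\end{remark}

The same method gives the existence half of the theorem of Erd\H os and Taylor \cite{ET}, including the critical cases $(d,k)=(4,2)$ and $(3,3)$.

\begin{thm}\label{T:I}
If $k(d-2)\le d$, then the ranges of $k$ independent walks satisfying (A1) and (A3) almost surely have infinitely many common sites.
\end{thm}

In Section 2 we split time recursively into intervals, and show that around most times the covariance changes on only boundedly many scales. This is an energy increment argument in the spirit of corona decompositions \cite{DS}. In Section 3 we treat each generation of intervals by a version of the $L^p$ perturbation argument of Stroock and Varadhan \cite{SV}. Section 4 transfers an estimate of Krylov \cite{K3} to walks with finite variance. Theorem \ref{T:G} is proved in Section 5, and Theorems \ref{T:C} and \ref{T:I} in Section 6.

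The letters $c,C$ denote positive constants which may change from line to line. They may depend on $d,k,\zeta,\lambda$ and on parameters already fixed. We write $f\asymp g$ if $cf\le g\le Cf$. Norms of vectors and matrices are Euclidean, $\|\cdot\|_p$ is the $\ell^p$ or $L^p$ norm, and $\avg_Q$ is the mean over $Q$. Set
$$Q_r(t,x)=(t-r,t+r)\times B(x,\sqrt r),\qquad M_hF(t,x)=\sup_{r\ge h}\avg_{Q_r(t,x)}|F|.$$
The maximal operator $M=\sup_{h>0}M_h$ is bounded on $L^p(\R^{d+1})$ for $p>1$.

\section{Some properties of a partition of time}

Assume (A1) from now on.

\begin{lemma}\label{l:ui}
There is a function $\omega$, with $\omega(L)\to0$ as $L\to\infty$, such that every increment $\Delta=X_{s+h}-X_s$ satisfies
$$\E\big[|\Delta|^2\min(1,|\Delta|/\sqrt{Lh})\mid\F_s\big]\le\omega(L)h.$$
\end{lemma}
\begin{proof}
Let $\Delta'$ be the sum of the conditionally centered variables $\xi_t1_{\{|\xi_t|\le A\}}$, $s<t\le s+h$. Given $\F_s$, we have $\E|\Delta'|^3\le CA^3h^{3/2}$ by Burkholder's inequality, and $\E|\Delta-\Delta'|^2\le h\E[\zeta^2;\zeta>A]$. So the left side is at most $Ch(A^3L^{-1/2}+\E[\zeta^2;\zeta>A])$. Take $A=L^{1/12}$.
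\end{proof}

An \emph{interval} is a set $J=\{s+1,\dots,s+h\}$ with $s\ge0$ and $h\ge1$. We write $s(J)=s$, $|J|=h$ and
$$b(J)=h^{-1}\,\E\Big[\sum_{t\in J}a_t\Bigm|\F_s\Big].$$
Fix $L\ge16$ with $\omega(L)\le1/32$. An interval $J$ with $|J|\ge2$ is split into \emph{children} $I_0,I_1,\dots$ as follows. Put $t_0=s(J)$ and $r_0=L+|J|/32$. As long as $t_j<s(J)+|J|$, set
$$h_j=\min\{\lfloor r_j/L\rfloor,\ s(J)+|J|-t_j\},\qquad t_{j+1}=t_j+h_j,$$
$I_j=\{t_j+1,\dots,t_{j+1}\}$ and $\Delta_j=X_{t_{j+1}}-X_{t_j}$. Call $I_j$ \emph{rough} if $|b(I_j)-b(J)|>1/L$, and \emph{calm} otherwise. Then put
\begin{equation}\label{e:r}
r_{j+1}=|\Delta_j|^21_{\{|\Delta_j|^2>r_j\}}+
\begin{cases}\max(L,\ r_j-h_j/8)&\text{if $I_j$ is calm},\\ r_j+Lh_j&\text{if $I_j$ is rough}.\end{cases}
\end{equation}
Note that $r_j\ge Lh_j\ge L$ and $h_0<|J|$. Splitting each child by the same rule, until only singletons remain, gives a finite tree $\mathcal T(J)$. The event that a given interval $I$ belongs to $\mathcal T(J)$, with given ancestors, is in $\F_{s(I)}$. Let $D_J(t)$ be the generation of $\{t\}$, the root having generation $0$.

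\begin{lemma}\label{l:depth}
$\E\sum_{t\in J}D_J(t)\le CL^3|J|$, with $C$ independent of $L$.
\end{lemma}
\begin{proof}
Given $\F_{s(J)}$, we have $\E\sum_jh_jb(I_j)=|J|b(J)$, and therefore
$$\E\sum_jh_j|b(I_j)-b(J)|^2=\E\sum_jh_j|b(I_j)|^2-|J||b(J)|^2.$$
Sum this over the members of $\mathcal T(J)$ which are not singletons. The right side telescopes to at most $\E\sum_{t\in J}|a_t|^2\le C|J|$. Hence the rough members of $\mathcal T(J)$ have expected total length at most $CL^2|J|$.

If $I_j$ is calm and $h_j\ge2$, then $r_j-h_j/8\ge L$. Since the sequence $r_j$ stays at or above $L$, (\ref{e:r}) gives
$$\frac18\sum_{I_j\text{ calm},\,h_j\ge2}h_j\le\frac{|J|}{32}+L\sum_{I_j\text{ rough}}h_j+\sum_j|\Delta_j|^21_{\{|\Delta_j|^2>r_j\}}.$$
By Lemma \ref{l:ui} the last sum has conditional mean at most $|J|/32$. So, given $\F_{s(J)}$,
$$\E\sum_{h_j\ge2}h_j\le\tfrac12|J|+(8L+1)\,\E\sum_{I_j\text{ rough}}h_j.$$
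The number $S=\E\sum_tD_J(t)\le|J|^2$ is the expected total length of the members which are not singletons. Summing the last inequality over these members yields $S\le|J|+S/2+CL^3|J|$.
\end{proof}

Let $\delta\in(0,1)$ and $A\ge1$. We say that $t\in I$ \emph{fits} $I$ if
$$b(I)\ge\delta\,\mathrm{Id},\quad|X_t-X_{s(I)}|\le A\sqrt{|I|},\quad\min\{t-s(I),\ s(I)+|I|+1-t\}\ge|I|/A.$$
Let $G_K(J)$ be the set of $t\in J$ such that $D_J(t)\le K$ and $t$ fits every member of $\mathcal T(J)$ containing it. Then $\{t\in G_K(J)\}\in\F_t$.

\begin{lemma}\label{l:good}
For $K\ge1$, with $C=C(d,\zeta)$,
$$\E\sum_{t\in J\setminus G_K(J)}\lambda_t\le(\delta+CL^3/K+CK/A)|J|.$$
\end{lemma}
\begin{proof}
The smallest eigenvalue is a concave function. So if $b(I)\ge\delta\,\mathrm{Id}$ fails, then $\E[\sum_{t\in I}\lambda_t\mid\F_{s(I)}]\le\delta|I|$. The maximal members of this kind are disjoint and contribute at most $\delta|J|$.

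For the other times we use $\lambda_t\le\E\zeta^2$. Those with $D_J(t)>K$ contribute at most $CL^3|J|/K$, by Lemma \ref{l:depth}. In a member $I$, the expected number of times violating the second or third condition is at most $C|I|/A$, by Chebyshev's inequality. Sum this over generations $0,\dots,K$.
\end{proof}

\section{Upper bound estimates}

Fix $p_0\in(1,4/3)$ and $\delta\in(0,1)$. For $p\in(p_0,4/3]$ write
$$\beta=\beta(p)=\frac{d+2}{2p}-1>0.$$
Let $a$ be a symmetric matrix with eigenvalues in $[\delta,\E\zeta^2]$. Let $P_\tau$ be convolution with the centered Gaussian density of covariance $\tau a$. For $0\le F\in C_c^\infty(\R^{d+1})$, put $F_t=F(t,\cdot)$ and
$$u_t=\int_0^\infty P_\tau F_{t+\tau}\,d\tau,\qquad U(t,x,R)=\int_1^2\!\int_{vR}^\infty P_\tau F_{t+\tau}(x)\,d\tau\,dv.$$
The function $U$ is nonincreasing in $R$. The $L^p$ estimate for the heat equation \cite[Chapter 4]{K2} and H\"older's inequality give, respectively,
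\begin{equation}\label{e:cz}
\|\nabla^2u\|_p\le C\|F\|_p,\qquad0\le U(t,x,R)\le CR^{-\beta}\|F\|_p.
\end{equation}
The constants here and in the next lemma depend only on $d,\zeta,\delta,p_0$.

\begin{lemma}\label{l:step}
Let $h\ge1$, $R\ge Lh$ and $h\le m\le R$. Let $\Delta$ be a centered random vector with covariance $hb$ and $\E[|\Delta|^2\min(1,|\Delta|/\sqrt R)]\le\omega(L)h$. Let $R'\ge R-h/2+m/4$ be a random variable with $R'\ge|\Delta|^2$ on $\{|\Delta|^2>R\}$. Then
$$\E\,U(t+h,x+\Delta,R')\le U(t,x,R)-cm\avg_{Q^+}F+Ch\big(|b-a|+\omega(L)+L^{-1/2}\big)\mathfrak M,$$
where $Q^+=(t+\frac32R,t+2R)\times B(x,\sqrt R)$ and $\mathfrak M=M_R(F+|\nabla^2u|)(t,x)$.
\end{lemma}
\begin{proof}
Write $U'=U(t+h,x+\Delta,R')$ and
\begin{equation}\label{e:W}
W=\int_1^2\!\int_{vR}^\infty P_{\tau-h}F_{t+\tau}\,d\tau\,dv=\frac1R\int_R^{2R}P_{\tau-h}u_{t+\tau}\,d\tau.
\end{equation}
Put two derivatives on $u$, and sum the Gaussian kernel and its gradient over dyadic shells. This gives
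\begin{equation}\label{e:der}
|\nabla^2W(y)|+\sqrt R\,|\nabla^3W(y)|\le C(1+|y-x|/\sqrt R)^{d+2}\,\mathfrak M.
\end{equation}
Since $U(t,x,R)=P_hW(x)$, Taylor's formula yields
\begin{equation}\label{e:tay}
\big|U(t,x,R)-W(x)-\tfrac h2\tr(a\nabla^2W(x))\big|\le ChL^{-1/2}\mathfrak M.
\end{equation}

Case I: $|\Delta|^2\le R$. The number $U'$ is the double integral in (\ref{e:W}) at $x+\Delta$, with lower limit $vR'+h\ge vR+m/4$ in place of $vR$. Hence
$$W(x+\Delta)-U'\ge\frac m{4R}\int_{3R/2}^{2R}P_{\tau-h}F_{t+\tau}(x+\Delta)\,d\tau\ge cm\avg_{Q^+}F.$$

Case II: $|\Delta|^2>R$. Let $\widetilde W=U(t+h,\cdot,|\Delta|^2)$. Then $U'\le\widetilde W(x+\Delta)$ and $\widetilde W\le W$. As in (\ref{e:der}), $|\nabla^2\widetilde W|\le C\mathfrak M$ on the segment from $x$ to $x+\Delta$. Splitting the range of $\tau$ dyadically, we also get
$$|\nabla W(x)-\nabla\widetilde W(x)|\le\int_R^{3|\Delta|^2}|\nabla P_{\tau-h}F_{t+\tau}(x)|\,d\tau\le C|\Delta|\mathfrak M.$$
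So $U'\le W(x)+\nabla W(x)\cdot\Delta+C|\Delta|^2\mathfrak M$.

By (\ref{e:der}), in both cases
\begin{align*}
U'\le{}&W(x)+\nabla W(x)\cdot\Delta+\tfrac12\Delta\cdot\nabla^2W(x)\Delta\\
&+C\mathfrak M|\Delta|^2\min(1,|\Delta|/\sqrt R)-cm1_{\{|\Delta|^2\le R\}}\avg_{Q^+}F.
\end{align*}
Take expectations, and use (\ref{e:tay}) and $\P(|\Delta|^2>R)\le\omega(L)/L\le1/2$.
\end{proof}

\begin{lemma}\label{l:gen}
One can fix $L=L(d,\zeta,\delta,p_0)$ so that the following holds. Let $p_0<p_1<p\le4/3$, $|J|\ge2$, $s\ge s(J)$ and $H>0$. Let $\mathcal I$ be the set of children $I$ of $J$, other than the last, with $s(I)\ge s+H$. On $\{b(J)\ge\delta\,\mathrm{Id}\}$, every $0\le F\in L^p$ satisfies
$$\E\Big[\sum_{I\in\mathcal I}|I|\,\big(M_{|I|}(F^{p_1})(s(I),X_{s(I)})\big)^{1/p_1}\Bigm|\F_s\Big]\le CH^{-\beta(p)}\|F\|_p.$$
\end{lemma}
\begin{proof}
Work conditionally on $\F_s$, and take $a=b(J)$. Let $I_{j_0}$ be the first child with $t_{j_0}\ge s$. If there is none, there is nothing to prove. For $j\ge j_0$ set
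$$R_j=r_j+\tfrac18(s+H-t_j)_+,\qquad m_j=\begin{cases}h_j&\text{if $I_j$ is calm},\\Lh_j&\text{if $I_j$ is rough}.\end{cases}$$
We have $R_{j_0}\ge H/16$. This is clear if $t_{j_0}\le s+H/2$. Otherwise $h_{j_0-1}\ge H/2$, and then $r_{j_0}\ge(L-\frac18)h_{j_0-1}\ge H$.

First let $0\le F\in C_c^\infty$. By (\ref{e:r}) and Lemma \ref{l:ui}, Lemma \ref{l:step} applies, given $\F_{t_j}$, to the step from $(t_j,X_{t_j},R_j)$ to $(t_{j+1},X_{t_{j+1}},R_{j+1})$ with $m=m_j$. Let $Q_j^+$ be the corresponding cylinder. For calm and rough children alike, the error term is at most
$$C\eta\,m_j\inf_{Q_j^+}M(F+|\nabla^2u|),\qquad\eta=\omega(L)+L^{-1/2}.$$
Define the bounded and integrable function
$$w=\E\sum_{j\ge j_0}m_j\,1_{Q_j^+}/|Q_j^+|,$$
and let $q=p/(p-1)$. Summing over $j$ and using (\ref{e:cz}), we obtain
$$\int wF\le CH^{-\beta}\|F\|_p+C\eta\int w\,M(F+|\nabla^2u|)\le C_1\big(H^{-\beta}+\eta\|w\|_q\big)\|F\|_p,$$
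with $C_1=C_1(d,\zeta,\delta,p_0)$. Fix $L$ so that $C_1\eta\le1/2$. By duality, $\|w\|_q\le2C_1H^{-\beta}$.

Now let $0\le F\in L^p$. If $I_j\in\mathcal I$, then $R_j=r_j\le2Lh_j$, and so $M_{h_j}(F^{p_1})(t_j,X_{t_j})\le C\inf_{Q_j^+}M(F^{p_1})$. The expectation in the lemma is therefore at most
$$C\int w\,(M(F^{p_1}))^{1/p_1}\le C\|w\|_q\|F\|_p.\qedhere$$
\end{proof}

\begin{prop}\label{p:up}
Let $K\ge0$ and $p\in(p_0,4/3]$. There is $C$ such that for every interval $J$, $s\ge s(J)$, $H>0$ and $f:\Z\times\Z^d\to[0,\infty)$,
\begin{equation}\label{e:ind}
\E\Big[\sum_{t\in G_K(J),\ t\ge s+H}f(t,X_t)\Bigm|\F_s\Big]\le CH^{-\beta}\|f\|_p.
\end{equation}
\end{prop}
\begin{proof}
We first note two consequences of (\ref{e:ind}). Every $t\in G_K(J)$ fits $J$, so the choice $s=s(J)$, $H=|J|/A$ gives
\begin{equation}\label{e:whole}
\E\Big[\sum_{t\in G_K(J)}f(t,X_t)\Bigm|\F_{s(J)}\Big]\le C|J|^{-\beta}\|f\|_p.
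\end{equation}
Here $f$ may be restricted to $t\in J$ and $|x-X_{s(J)}|\le A\sqrt{|J|}$. With $F(t,x)=f(\lfloor t\rfloor,\lfloor x\rfloor)$, the left side of (\ref{e:whole}) is thus at most
\begin{equation}\label{e:loc}
C|J|\,\big(M_{|J|}(F^p)(s(J),X_{s(J)})\big)^{1/p}.
\end{equation}

We prove (\ref{e:ind}) by induction on $K$, for all $p$ at once. If $|J|=1$, the sum is at most $\|f\|_p$ and is empty unless $H\le1$. This also settles $K=0$. Let $K\ge1$ and $|J|\ge2$. We may assume $b(J)\ge\delta\,\mathrm{Id}$ and $|J|\ge H$, since otherwise the sum is empty. Each $t\in G_K(J)$ lies in $G_{K-1}(I)$ for a child $I$. The children which contribute are of three kinds.

Case I: $s(I)<s+H/2$. At most one such child contains a time $t\ge s+H$. Apply the induction hypothesis to it at time $\max(s,s(I))$, with $H/2$ in place of $H$.

Case II: $I$ is the last child and $s(I)\ge s+H/2$. It contains a time which fits $J$ only if $|I|\ge|J|/A\ge H/A$. Apply (\ref{e:whole}) for $K-1$.

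Case III: the other children. Choose $p_1\in(p_0,p)$. Apply (\ref{e:loc}) for $K-1$ and $p_1$ to each of them, and then Lemma \ref{l:gen} with $H/2$.

Each case contributes at most $CH^{-\beta}\|f\|_p$.
\end{proof}

\section{Near diagonal lower bound estimates}

Assume (A2) and $X_0=0$ in this section. For $\Gamma\subset\Z\times\Z^d$ write $\Gamma_t=\{y:(t,y)\in\Gamma\}$.

\begin{prop}\label{p:low}
For $\theta>0$ there are $c,\rho,n_0>0$ such that the following holds for $n\ge n_0$. If $\Gamma\subset\{(t,y):n<t\le2n,\ |y|\le\sqrt n/2\}$ has at least $\theta n^{1+d/2}$ elements, then
$$\sum_{n<t\le2n}\P(\operatorname{dist}(X_t,\Gamma_t)\le\rho)\ge cn.$$
\end{prop}

Choose a smooth $F:\R^{d+1}\to[0,1]$ which equals $1$ on the unit cubes centered at points of $\Gamma$, and vanishes at sup-distance at least $1$ from $\Gamma$. Let $\mathcal P(B)$ be the minimum of $\frac12\tr(aB)$ over symmetric $a$ with eigenvalues in $[\lambda/2,\E\zeta^2+\lambda/2]$. By the Evans--Krylov theory \cite[Chapter 6]{K1}, the equation
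$$\partial_tu+\mathcal P(\nabla^2u)+F=0,\qquad u=0\text{ for }t\ge2n+1,$$
has a classical solution on $\R^{d+1}$ with $u,\nabla u,\nabla^2u,\partial_tu$ bounded, and $u\ge0$. Put $g=F+|\nabla^2u|$, so that $|\partial_tu|\le Cg$. If $a$ has eigenvalues in $[\lambda,\E\zeta^2]$, then $\frac12\tr(aB)\ge\mathcal P(B)+\frac\lambda4|B|$. Hence
\begin{equation}\label{e:margin}
\partial_tu+\tfrac12\tr(a\nabla^2u)\ge\tfrac\lambda4g-2F.
\end{equation}
Also $\mathcal Lu=-F$ for an operator $\mathcal L=\partial_t+\frac12\tr(a(t,x)\nabla^2)$ with measurable, uniformly elliptic coefficients. We use three known facts about $C^{1,2}$ functions $v$.
\begin{itemize}
\item[(a)] There is an affine function $l$ of $x$ with $\avg_{Q_r}|v-l|\le Cr\avg_{Q_r}(|\partial_tv|+|\nabla^2v|)$. This is the parabolic Poincar\'e inequality \cite[Section 4.2]{K2}.
\item[(b)] If $\mathcal Lv\ge0$ in $Q_{4r}$, then $\sup_{Q_r}v\le C\avg_{Q_{4r}}|v|$, the cylinders being concentric. This is the local maximum principle \cite[Chapter VII]{Li}.
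\item[(c)] Suppose $v\ge0$ and $\mathcal Lv\le0$ on the closure of $(0,2r)\times B(0,\sqrt r)$, and $\mathcal Lv\le-1$ on a proportion at least $\theta'$ of $(r,2r)\times B(0,\sqrt r)$. Then $v(0,0)\ge c(\theta')r$. See \cite[Theorem 1.2]{K3}.
\end{itemize}

Let $\ell\ge4$, and let $\chi_i$ be the uniform density on $Q_{4^i\ell}(0,0)$. Let $\psi$ be the parabolic rescaling to $Q_\ell(0,0)$ of a fixed smooth even density supported in $Q_1(0,0)$. Put $V=u*\psi$.

\begin{lemma}\label{l:sub}
There are numbers $\eps_i\ge0$, depending only on $d,\zeta,\lambda,\ell$, with $\sum_{i\ge0}\eps_i\to0$ as $\ell\to\infty$, and with the following property. If $\xi$ is centered, has covariance at least $\lambda\,\mathrm{Id}$, and $|\xi|$ is stochastically dominated by $\zeta$, then at every $(t,x)$,
$$\E V(t+1,x+\xi)-V(t,x)\ge\tfrac\lambda4\,g*\psi-2F*\psi-\sum_i\eps_i\,g*\chi_i.$$
\end{lemma}
\begin{proof}
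Write $Q^i=Q_{4^i\ell}(t,x)$ and $g_i=\avg_{Q^i}g$, so $g_i\le Cg_{i+1}$. Define
$$\mathcal R(z)=V(t+1,x+z)-\big(V+\partial_tV+\nabla V\cdot z+\tfrac12z\cdot\nabla^2Vz\big)(t,x).$$
By (\ref{e:margin}) it suffices to prove $\E\mathcal R(\xi)\ge-\sum_i\eps_ig_i$.

On $Q^0$, the derivatives $\nabla^3V$, $\nabla\partial_tV$ and $\partial_t^2V$ are bounded by $C\ell^{-1/2}g_1$. So
$$|\mathcal R(z)|\le C\ell^{-1/2}(1+|z|^3)g_1\quad\text{for }|z|\le\sqrt\ell.$$

Now let $2^{m-1}\sqrt\ell<|z|\le2^m\sqrt\ell$ with $m\ge1$. Let $l_i$ be the affine function given by (a) for $u$ on $Q^i$. Then
$$|(l_{i+1}-l_i)(x)|+2^i\sqrt\ell\,|\nabla(l_{i+1}-l_i)|\le C4^i\ell g_{i+1}.$$
Likewise $|V-l_0|+\sqrt\ell\,|\nabla(V-l_0)|\le C\ell g_0$ at $(t,x)$. Since $\mathcal L(l_{m+2}-u)=F\ge0$, fact (b) gives $u\ge l_{m+2}-C4^m\ell g_{m+2}$ on $Q^{m+1}$. Therefore
$$V(t+1,x+z)\ge l_{m+2}(x+z)-C4^m\ell g_{m+2}.$$
Adding these estimates, we find
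$$\mathcal R(z)\ge-C|z|^2g_0-C|z|\sum_{i\le m+2}2^i\sqrt\ell\,g_i.$$
Thus we can take $\eps_i=C2^i\sqrt\ell\;\E[\zeta;\,\zeta>\max(1,2^{i-3})\sqrt\ell]$, and add to $\eps_1$ the number $C\ell^{-1/2}+C\E[\zeta^2\min(1,\zeta/\sqrt\ell)]$. The sum of the former terms is at most $C\E[\zeta^2;\zeta>\sqrt\ell]$, so $\sum_i\eps_i\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
Since $\chi_i\le C\chi_{i+1}*\psi$, we have $\sum_i\eps_i\chi_i\le\frac\lambda4\kappa*\psi$ for $\kappa=C\sum_i\eps_i\chi_{i+1}$. Fix $\ell$ so that $\int\kappa\le1/2$. The measure
$$\varphi=\delta_0+\kappa+\kappa*\kappa+\cdots$$
has mass at most $2$, satisfies $\kappa*\varphi\le\varphi$, and does not depend on $n$ or $\Gamma$. Put $\overline V=V*\varphi$ and $\Psi=\psi*\varphi$. Convolving the inequality of Lemma \ref{l:sub} with $\varphi$ removes its error term:
$$\E\overline V(t+1,x+\xi)-\overline V(t,x)\ge-2F*\Psi(t,x).$$
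We have $\sup_x\overline V(t,x)\to0$ as $t\to\infty$. For large $n$, fact (c) with $r=n$ gives $u\ge c_1n$ on $Q_\ell(0,0)$. Summing along the walk, we get
$$2\,\E\sum_{t\ge0}F*\Psi(t,X_t)\ge\overline V(0,0)\ge V(0,0)\ge c_1n.$$

Choose $\rho_1\ge1$ so that $\Psi$ has mass at most $c_1/8$ outside $[-\rho_1,\rho_1]^{d+1}$. Each translate of $F$ is nonzero at no more than $n+2$ integer times. So the expected number of $t\ge0$ with $(t,X_t)$ within sup-distance $\rho_1+1$ of $\Gamma$ is at least $c_1n/8$.

For each such $t$ there is $t'\in(n,2n]$ with $|t-t'|\le\rho_1+1$ and $\operatorname{dist}(X_t,\Gamma_{t'})\le\rho/2$, provided $\rho$ is large. The expected number of pairs with $t'\in(n,2n]$, $|t-t'|\le\rho_1+1$ and $|X_t-X_{t'}|>\rho/2$ is at most $C\rho_1^2n/\rho^2$. This is below $c_1n/16$ for large $\rho$. Each $t'$ arises from at most $2\rho_1+3$ values of $t$, and the proposition follows.
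\end{proof}

\section{Proof of Theorem \ref{T:G}}

We need two bounds on the Green function $\mathcal G_n(y)=\sum_{0\le t<n}\P(X_t=y)$. The first is a form of the Aleksandrov--Bakelman--Pucci inequality, whose discrete version for bounded steps is in \cite{KT}. For bounded steps, the second is due to Menshikov and Popov \cite{MP}. We give proofs under our moment condition.

\begin{lemma}\label{l:abp}
Assume (A2). Then $\|\mathcal G_n\|_{d/(d-1)}\le C\sqrt n$. If $d\ge2$, then $\|\mathcal G_n\|_\infty\le Cn^{1/2-\sigma}$ for some $\sigma\in(0,1/4)$.
\end{lemma}
\begin{proof}
Let $f\ge0$ be nonzero and finitely supported on $\Z^d$. Let $B$ be the ball centered at $0$ with volume $\sum_yf(y)^d$. By Brenier's theorem \cite{Br}, there is a convex function $v$ on $B$ whose gradient sends Lebesgue measure on $B$ to $\sum_yf(y)^d\delta_y$. The convex function
$$w(x)=\sup_{z\in B}(z\cdot x-v(z))$$
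has Lipschitz constant at most $C\|f\|_d$. Its subdifferential at $y$ has volume at least $f(y)^d$, so it contains points $z,z'$ with $|z-z'|\ge f(y)$. Thus
$$w(y+\xi)-w(y)\ge\tfrac12(z+z')\cdot\xi+\tfrac12|(z-z')\cdot\xi|.$$
By (A1), (A2) and truncation, $\E[|e\cdot\xi_{t+1}|\mid\F_t]\ge c$ for all unit vectors $e$. It follows that
$$c\sum_yf(y)\mathcal G_n(y)\le\E w(X_n)-w(X_0)\le C\|f\|_d\sqrt n.$$
The first bound follows by duality.

For the second, let $R=R(x)=(A^2+|x|^2)^{1/2}$ and $w=R^\alpha$, where $\alpha=1-2\sigma$. For small $\sigma$,
$$\tr(a_t\nabla^2w)\ge\alpha R^{\alpha-2}\big((d-1)\lambda-2\sigma\E\zeta^2\big)\ge cR^{\alpha-2}.$$
The second order Taylor remainder of $w(x+z)$ is at most $CR^{\alpha-2}|z|^2\min(1,|z|/R)$ in absolute value. So for large $A$, the process $w(X_t-y)$ is a submartingale whose drift is at least $c$ when $X_t=y$. Starting from the first visit to $y$, we obtain $\mathcal G_n(y)\le Cn^{\alpha/2}$.
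\end{proof}

\begin{proof}[Proof of Theorem \ref{T:G}]
(1) Let $p=q_0/(q_0-1)$, $p_0=(1+p)/2$ and $\delta=\eps/4$. Take $L$ from Lemma \ref{l:gen}. Choose $K$, and then $A$, so that the bound in Lemma \ref{l:good} is at most $\eps|J|/2$. Set
$$J_m=\{2^m+1,\dots,2^{m+1}\},\qquad G=\{1\}\cup\bigcup_{m\ge0}G_K(J_m).$$
Then (\ref{e:mass}) holds. At most one $J_m$ with $2^m\le s$ contains times after $s$, and we apply (\ref{e:ind}) to it. Every later $J_m$ which contains a time $t\ge s+H$ has $2^m\ge H/2$, and we apply (\ref{e:whole}). The time $t=1$ matters only if $H=1$. Summing a geometric series gives
$$\E\Big[\sum_{t\in G,\ t\ge s+H}f(t,X_t)\Bigm|\F_s\Big]\le CH^{-\beta}\|f\|_p.$$
Since $-\beta q_0=1-(q_0-1)d/2$, duality gives (\ref{e:up}) for $q=q_0$. The case $q=1$ is trivial, and H\"older's inequality gives the rest.

(2) Let $c_1,\rho,n_0$ be the constants of Proposition \ref{p:low}, and put $\eps_0=c_1\lambda/4$. Let $\Gamma$ be the set of pairs where (\ref{e:low}) fails. If $|\Gamma|>\theta n^{1+d/2}$, then by that proposition and (\ref{e:mass}),
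$$Cc\,n\ge\sum_{(t,y)\in\Gamma}\P(|X_t-y|\le\rho,\ t\in G)\ge c_1n-2\eps n/\lambda\ge c_1n/2.$$
This is impossible when $c$ is small.

(3) Fix $q\in[1,\infty]$. The sequence $Z_n=\sup_x\|p_n(x,\cdot)\|_q$ is nonincreasing. For $n\le t<2n$ put
$$\pi_t(z)=\min\{p_t(x,z),\ An^{-d/2}\}\,1_{\{|z-x|\le A\sqrt n\}}.$$
By (\ref{e:mass}), by (\ref{e:up}) with exponent $2$, and by Chebyshev's inequality,
$$\frac1n\sum_{n\le t<2n}\sum_z(p_t(x,z)-\pi_t(z))\le\frac{2\eps}\lambda+\frac{C(\eps)}A\le\frac14,$$
if $\eps$ is small and then $A$ is large. Average the identity $p_{3n}(x,\cdot)=\sum_zp_t(x,z)p_{3n-t}(z,\cdot)$ over these $t$, and split $p_t(x,z)$ into $\pi_t(z)$ and the rest. We get
$$Z_{3n}\le\tfrac14Z_n+\frac Cn\sup_z\Big\|\sum_{t<3n}p_t(z,\cdot)\Big\|_q.$$
By Lemma \ref{l:abp}, the last term is at most $Cn^{-1/2}$ for $q=d/(d-1)$. It is at most $Cn^{-1/2-\sigma}$ for $q=\infty$ and $d\ge2$. Iteration along powers of $3$ proves both upper bounds. The lower bound follows from H\"older's inequality, since $p_n(x,\cdot)$ gives mass at least $1/2$ to $B(x,C\sqrt n)$.
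\end{proof}

\section{Proofs of Theorems \ref{T:C} and \ref{T:I}}

As in \cite{Ch}, we use the second moment method. Let $G_i$ be the set given by Theorem \ref{T:G} for $X^i$, with $q_0=2k$. Put
$$\eta_i(t,y)=1_{\{t\in G_i,\ |X_t^i-y|\le\rho\}},\qquad\Phi_\gamma(T)=\sum_{H=1,2,4,\ldots;\ H\le T}H^\gamma.$$
Then (\ref{e:up}) also holds for $\E[\eta_i(t,y)\mid\F_s^i]$, with a larger constant.

Let $\mathbb A_n=\{y\in\Z^d:\sqrt n/8<|y|\le\sqrt n/4\}$. These sets are disjoint as $n$ runs through the powers of $4$. Under (A2), we choose $\theta$ small, and then $\eps$ and $\rho$ by Theorem \ref{T:G}(2). For all large $n$ we have
\begin{equation}\label{e:all}
\min_i\E\eta_i(t,y)\ge cn^{-d/2}\ \text{ on at least $\tfrac34$ of }\{n+1,\dots,2n\}\times\mathbb A_n.
\end{equation}
Only the threshold for $n$ depends on the starting points.

\begin{proof}[Proof of Theorem \ref{T:C}]
(1) Let $\gamma=1-(k-1)d/2\ge0$ and
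$$W=\sum_{t\le T}\sum_y\prod_i\eta_i(t,y).$$
By independence and (\ref{e:all}), $\E W\ge c\Phi_\gamma(T)$ for large $T$. Conditioning on $\F_s^i$, and using Minkowski's inequality and (\ref{e:up}), gives
$$\sum_{s\le t\le T}\sum_y\big(\E[\eta_i(s,x)\eta_i(t,y)]\big)^k\le C\Phi_\gamma(T)\big(\E\eta_i(s,x)\big)^k.$$
So by H\"older's inequality,
\begin{equation}\label{e:sec}
\E W^2\le2\sum_{s\le t\le T}\sum_{x,y}\prod_i\E[\eta_i(s,x)\eta_i(t,y)]\le C\Phi_\gamma(T)\,\E W.
\end{equation}
The Paley--Zygmund inequality gives $\P(W\ge c\Phi_\gamma(T))\ge c$.

Let $E$ be the event that $\max_{i,j}|X^i_t-X^j_t|\le2\rho$ infinitely often. Each time contributes a bounded amount to $W$, and $\Phi_\gamma(T)\to\infty$. Hence $\P(E)\ge c$, with $c$ independent of the laws and starting points. Given their joint past up to any time, the walks are still independent and satisfy (A1) and (A2). So the conditional probability of $E$ is always at least $c$, and L\'evy's zero-one law gives $\P(E)=1$.

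Under (A3), walks within distance $2\rho$ of each other meet in a bounded number of steps with conditional probability at least $c$. The conditional Borel--Cantelli lemma gives $N=\infty$.

(2) Take $\rho=0$, so that $W\le N$. The proof of (\ref{e:sec}) used only (A1). For small $\eps$, (\ref{e:mass}) and $\lambda_t\le\E\zeta^2$ give $\sum_{t\le n}\P(t\in G_1)\ge cn$ for large $n$. By Chebyshev's inequality the same is true of
$$v_t=\P(t\in G_1,\ |X_t^1-X_0^1|\le A\sqrt t),$$
if $A$ is large. Hence $\sum_{t\le n}v_t^k\ge cn$ for large $n$. The pairs $(X^i,G_i)$ have the same law. So H\"older's inequality and summation by parts give
$$\E W=\sum_{t\le T}\sum_y(\E\eta_1(t,y))^k\ge c\sum_{t\le T}v_t^k\,t^{\gamma-1}\ge c\Phi_\gamma(T)$$
for large $T$. As before, $\P(N=\infty)>0$.

(3) By H\"older's inequality it suffices to show that $\sum_yp_n(x,y)^k$ is summable in $n$ for each chain. We use Theorem \ref{T:G}(3). If $d=1$, this sum is at most $Cn^{-(k-1)/2}$, and $k\ge4$. If $d\ge2$, put $d'=d/(d-1)\le k$. Then
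$$\sum_yp_n(x,y)^k\le\|p_n(x,\cdot)\|_{d'}^{d'}\,\|p_n(x,\cdot)\|_\infty^{k-d'}\le Cn^{-k/2-\sigma(k-d')},$$
which is summable unless $k=d=2$.

(4) We run a fast and slow strategy, of the kind used in \cite{GPZ}, along a Cantor set of times. The $kd$ coordinates of the walks will be independent copies of a walk $Y$ on $\Z$ with $Y_0=0$. Time is cut into deterministic \emph{gaps}. In each gap, $Y$ makes each of the steps $\pm1$ with probability $1/4$ until it is at $0$. For the rest of the gap it makes each with probability $\eps/2$. Otherwise it stays put. Conditions (A1) and (A3) hold, and a gap of length $g$ increases $\E|Y|$ by at most $\sqrt{\eps g}$.

A block of level $0$ has length zero. A block of level $j+1$ consists of a gap of length $9^j$, a block of level $j$, another such gap and another such block. By induction, $\E|Y|$ increases by at most $2\sqrt\eps\,3^j$ during a block of level $j$. Fix $\theta\in(0,1)$. Call a block of level $j$ \emph{open} if all $kd$ copies have $|Y|\le\theta3^j$ at its start. An open block of level $0$ is a collision.

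Condition on the past at the start of an open block of level $j+1$. At the start of either of its gaps of length $9^j$ we have $\E|Y|\le(3\theta+6\sqrt\eps)3^j$. From $y$, the fast phase misses $0$ throughout the gap with probability at most $C|y|3^{-j}$. The slow phase ends beyond $\theta3^j$ with probability at most $\eps/\theta^2$. So, for $\theta$ small and then $\eps$ small, both sub-blocks are open with probability at least $3/4$.

Let $f_j$ be the supremum over pasts of the probability that an open block of level $j$, endpoints included, has no collision. Then $f_0=0$ and $f_{j+1}\le\frac14+f_j^2$, whence $f_j\le\frac12$.

Finally, concatenate a gap of length $9^{j_i}$ and a block of level $j_i$, for $i=1,2,\dots$. Choose $j_i$ so that $\theta3^{j_i}$ exceeds the time used before that gap. By the same estimates, each of these blocks contains a collision with conditional probability at least $3/8$. Hence $N=\infty$ almost surely.
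\end{proof}

\begin{proof}[Proof of Theorem \ref{T:I}]
We may assume $k\ge2$. Let $\gamma=k-(k-1)d/2\ge0$, fix $r>0$, and put
$$\Theta_i(y)=\sum_{t\le T}\eta_i(t,y),\qquad W=\sum_{|y|>r}\prod_i\Theta_i(y).$$
By (\ref{e:all}), for large $n\le T/2$, at least half of the sites of $\mathbb A_n$ have $\min_i\E\Theta_i(y)\ge cn^{1-d/2}$. Thus $\E W\ge c\Phi_\gamma(T)$ for large $T$.

Fix $i$ and $s$, and write $g(y)=\E[\sum_{s\le t\le T}\eta_i(t,y)\mid\F_s^i]=\sum_Hg_H(y)$. Here $H\le T$ is dyadic, $g_H$ collects the times with $H\le t-s<2H$, and the term $t=s$ is included in $g_1$. By (\ref{e:up}) and H\"older's inequality in $t$,
$$\|g_H\|_q\le CH^{1-\frac d2(1-\frac1q)},\qquad1\le q\le2k.$$
For $H_1\le\dots\le H_k$, apply H\"older's inequality with $q=2k/3$ for the first factor, $q=2k$ for the last, and $q=k$ for the others. This gives
$$\sum_y\prod_jg_{H_j}(y)\le CH_k^\gamma(H_1/H_k)^{d/(4k)}.$$
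Summing over the $H_j$, we get $\|g\|_k^k\le C\Phi_\gamma(T)$. Order the two times in $\Theta_i(x)\Theta_i(y)$, and use this bound at the earlier of them and then at time $0$. By Minkowski's inequality,
$$\sum_{x,y}\big(\E[\Theta_i(x)\Theta_i(y)]\big)^k\le C\Phi_\gamma(T)^2.$$
Hence $\E W^2\le C\Phi_\gamma(T)^2$, and $\P(W>0)\ge c$ with $c$ independent of $r$. By L\'evy's zero-one law, as above, almost surely infinitely many sites lie within distance $\rho$ of all $k$ ranges.

Let $S_j$ be the set of sites visited by each of $X^1,\dots,X^j$ and within distance $\rho$ of each remaining range. We have shown that $S_0$ is infinite. Suppose $S_{j-1}$ is infinite, and condition on all walks except $X^j$. Let $S$ be the set defined like $S_{j-1}$, but with no requirement on $X^j$. This set is now deterministic. For every $r$, the walk $X^j$ is within distance $\rho$ of $S\setminus B(0,r)$ infinitely often. By (A3) and the conditional Borel--Cantelli lemma, it visits that set. So $S_j$ is infinite, and the case $j=k$ is the theorem.
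\end{proof}

\end{document}
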